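\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ep}{\epsilon}
\newcommand{\yb}{\bar y}
\def\nn{\nonumber}
\allowdisplaybreaks[1]

\title{\bf Note on the logarithmic soft graviton theorem and tail memories in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In linearized gravity, the Fourier transform of the soft factor is the classical radiation field. In this note we carry that relation into the nonlinear theory and derive the classical logarithmic soft graviton theorem in every dimension $d>4$. At first order in Newton's constant $G$, the coefficient of $\omega^{d-4}\ln\omega$ and the associated early- and late-time tails are given explicitly in terms of the hard momenta. In even dimensions the late-time tail depends only on the outgoing particles and contains finitely many multipoles. In odd dimensions it has an additional term, which is the Compton scattering of Weinberg's soft factor. At the next order in $G$ we compute the self-interaction of the radiation field. For $d\geq7$ it gives a more slowly decaying tail, which is cubic in the waveform and is not fixed by the momenta.
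\end{abstract}

\tableofcontents

\section{Introduction}

Weinberg's soft graviton theorem \cite{Weinberg} and the gravitational memory formula are Fourier transforms of each other \cite{SZ}. Mao and Ouyang \cite{MO} sharpened this statement in even dimensions $d$. They identified the Fourier transform of the soft factors with Dirac's radiation field \cite{Dirac} of freely moving particles, and extracted from it a memory at order $r^{3-d}$. This Coulombic memory has since been studied in detail \cite{PRS,SW,CFH}, and an electromagnetic version has been found in odd dimensions \cite{RX}. The classical soft graviton theorem has been derived through subleading order for all $d>4$ \cite{LS1,LS2}.

Particles never become exactly free, however, and their long-range interaction makes the soft expansion non-analytic. In four dimensions it produces a universal $\ln\omega$ term and a $1/u$ tail to the memory \cite{LS3,SS,SSS}. Recently Sahoo \cite{Sahoo} obtained the electromagnetic analogue in $d>4$, a term of order $\omega^{d-4}\ln\omega$ which he expects to be one-loop exact. That is the closest precedent for our work. To our knowledge the gravitational theorem has not been obtained in any $d>4$. The classical photon theorem follows from the corrected trajectories alone, whereas in gravity the field is itself a source, spread over all of spacetime.

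Our purpose is to derive the gravitational theorem. We show that at late times the only trace of the collision, apart from the outgoing particles, is the radiation field of \cite{MO}. The tails then reduce to integrals of known tree amplitudes, which we evaluate. There are two results.
\begin{itemize}
\item For any number of massive particles with arbitrary velocities, and for every $d\geq5$, we determine the complete $\omega^{d-4}\ln\omega$ term at first order in $G$. It is given in \eqref{tail}--\eqref{soft}. Continued to $d=4$, it reproduces the theorem of \cite{SSS}, including the gravitational drag.
\item At second order in $G$ we determine the tail that is cubic in the radiation field, given in \eqref{cubic}. It corresponds to a non-analytic term of order $\omega^{(d-2)/2}$, which for $d\geq7$ is larger than $\omega^{d-4}\ln\omega$. In these dimensions the restriction to first order in $G$ is therefore necessary.
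\end{itemize}

The method has several antecedents. Expanding around an outgoing free field goes back to Yang and Feldman \cite{YF}. The relation between logarithms and final-state rescattering is the subject of \cite{CW} and, for gravitational tails, of \cite{ILPZ}. Third-order tails were found for a spherical self-gravitating scalar field in even dimensions in \cite{BCR}; see \cite{LO,Rost} for later work on nonlinear tails.

Section 2 defines the problem and separates early from late times. Section 3 computes the tails and states the theorem, with examples and checks. We close with what remains open.

\section{The set-up}

We write $d=4+n$ with $n\geq1$ and use the signature $(-,+,\dots,+)$. A collision, governed by arbitrary short-range forces, takes place in a bounded region of spacetime. Outside that region the matter consists of structureless massive particles moving on geodesics. There is no incoming radiation, and gravity is treated perturbatively in $G$.

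Particle $k$ has mass $m_k$, and $\eta_k=+1$ or $-1$ if it is outgoing or incoming. Its acceleration falls off with proper time as $|s|^{2-d}$, so it has a straight asymptote $b_k+v_ks$ with $v_k^2=-1$. We assume that the incoming velocities are pairwise distinct, and likewise the outgoing ones.

\subsection{Waveform and soft factor}

With $\sqrt{-g}\,g^{\mu\nu}=\eta^{\mu\nu}-\bar h^{\mu\nu}$, the Einstein equations in harmonic gauge are
\be
-\p^\alpha\p_\alpha\bar h^{\mu\nu}=16\pi G\,\tau^{\mu\nu},\qquad \p_\mu\tau^{\mu\nu}=0,
\ee
where $\tau^{\mu\nu}$ includes all nonlinear terms. We denote its part of order $G^j$ by $\tau_j^{\mu\nu}$, and ``order $G^j$'' always refers to this counting. For a direction $\hat x$, let $K=(1,\hat x)$ and $q=\omega K$, and define
\be\label{radon}
W^{\mu\nu}(u,\hat x)=\int d^dx\,\delta(u+K\cdot x)\,\tau^{\mu\nu}(x),\qquad
\tau^{\mu\nu}(q)=\int du\,e^{i\omega u}\,W^{\mu\nu}(u,\hat x).
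\ee
The transverse traceless (TT) field at large $r$ and fixed $u=t-r$ is \cite{LS1,LS2}
\be\label{wave}
h_{AB}\simeq\frac{C_{AB}}{r^{d/2-1}},\qquad
C_{AB}=\frac{8\pi G}{(2\pi)^{d/2-1}}\,\p_u^{n/2}\,W^{\rm TT}_{AB},
\ee
where $\p_u^\alpha$ means multiplication by $(-i\omega+0)^\alpha$. When the indices of $W$ or $\tau$ are omitted, they are contracted with $\ep_\mu\ep_\nu$, where $\ep\cdot K=\ep\cdot\ep=0$.

Choose $u_0$ so that the collision lies in $|K\cdot x|<u_0$ for all $\hat x$, and let $\kappa_k=-K\cdot v_k$. A free particle contributes the constant $m_k(\ep\cdot v_k)^2/\kappa_k$ to $W$. Hence $\p_uW_0^{\mu\nu}$ vanishes for $|u|>u_0$. We assume that it is smooth in $u$ and $\hat x$, which excludes instantaneous kicks. Then $\omega\tau_0^{\mu\nu}(\omega K)$ is smooth and rapidly decreasing in $\omega$, and
\be\label{weinberg}
\tau_0(q)=\frac{i}{\omega}\,S+O(\omega^0),\qquad
S=\sum_k\eta_km_k\frac{(\ep\cdot v_k)^2}{\kappa_k}.
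\ee
This is Weinberg's soft factor.

\subsection{Radiation field at early and late times}

The radiation field is the retarded minus the advanced solution,
\be\label{rad}
\psi^{\mu\nu}(x)=16\pi G\int\frac{d^d\ell}{(2\pi)^d}\,2\pi i\,{\rm sgn}(\ell^0)\,\delta(\ell^2)\,\tau^{\mu\nu}(\ell)\,e^{i\ell\cdot x}.
\ee
Replacing $\tau^{\mu\nu}(\ell)$ by the soft factors gives the relation of \cite{MO}. With the full $\tau^{\mu\nu}$, the field $\psi$ is still a free field in harmonic gauge, and we have the exact identity
\be\label{YF}
\bar h=16\pi G\,G^{\rm ret}*\tau=\psi+16\pi G\,G^{\rm adv}*\tau .
\ee

For $u<-u_0$, the integral \eqref{radon} samples only the half-space $-K\cdot x<-u_0$. This half-space contains its own causal past, and the only matter in it is the incoming particles. Iterating the first form of \eqref{YF} together with the geodesic equations therefore gives $\tau^{\mu\nu}$ there in terms of the incoming asymptotes.

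For $u>u_0$, the integral samples the half-space $-K\cdot x>u_0$. This one contains its own causal future, and the only matter in it is the outgoing particles. Iterating the second form of \eqref{YF} gives $\tau^{\mu\nu}$ there in terms of the outgoing asymptotes and $\psi$.

In either case, nothing in the half-space changes if we discard the collision and extend the asymptotes to complete straight lines. Thus \emph{at early times $W$ is that of eternal particles with the incoming data, and at late times it is that of eternal particles with the outgoing data, immersed in the free field $\psi$.} We have not used Huygens' principle, so this holds in odd as well as even dimensions.

We may now Fourier transform these two auxiliary problems over all $u$, provided we use each answer only on its own half-line. Their on-shell sources are tree amplitudes \cite{BB}, which depend only on the TT part of each plane wave in $\psi$. At first order in $G$ the source is bilinear in the masses and $\psi$, and $\psi$ is built from $\tau_0$. The term quadratic in a single mass $m_k$ is invariant under translations along $v_k$. These shift $u$, so this term is a constant in $W$, which is absorbed in the mass. Three kinds of terms remain: two distinct particles, one particle and $\psi$, and two factors of $\psi$.

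For a pair of particles $(k,l)$ we will use the notation
\begin{align}
&\gamma=-v_k\cdot v_l,\qquad\sigma=\sqrt{\gamma^2-1},\qquad\beta=\gamma^2-\frac1{d-2},\qquad
P=\kappa_k\,\ep\cdot v_l-\kappa_l\,\ep\cdot v_k,\nn\\
&N=y^2\kappa_k^2+2\gamma\,y\yb\,\kappa_k\kappa_l+\yb^2\kappa_l^2,\qquad
\zeta=\frac{y\yb\,\kappa_k\kappa_l}{N},\qquad \yb=1-y,\label{notation}\\
&H_j=(j+1)\int_0^1dy\,N^{j/2}-\kappa_k^j-\kappa_l^j .\nn
\end{align}
The combination $P$ is invariant under $\ep\to\ep+\lambda K$.

\section{Radiation field and tail memory}

\subsection{Two particles}

The lowest-order source of two eternal particles is known in any dimension \cite{LNOW} (see also \cite{GR}). In our conventions, with $\ell_2=q-\ell_1$, it is
\be\label{five}
\tau_{(12)}(q)=4\pi Gm_1m_2\int\frac{d^d\ell_1}{(2\pi)^{d-2}}\,\delta(v_1\cdot\ell_1)\,\delta(v_2\cdot\ell_2)\,e^{-i\ell_1\cdot b_1-i\ell_2\cdot b_2}\,B,
\ee
where
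\begin{align}
B&=\frac{4\omega^2P^2+4\gamma\,\omega PQ+\beta Q^2}{\ell_1^2\,\ell_2^2}-\frac{\beta P^2}{\omega^2\kappa_1^2\kappa_2^2},\\
Q&=2\,\ep\cdot\ell_1+\frac{\ell_1^2\,\ep\cdot v_1}{\omega\kappa_1}-\frac{\ell_2^2\,\ep\cdot v_2}{\omega\kappa_2}.
\end{align}
Choose the gauge $\ep\cdot v_1=0$ and set $a=P/(\kappa_1\kappa_2)$. Using $\ell_2^2=\ell_1^2-2\omega K\cdot\ell_1$, we get $B=4P^2B_0+4\gamma PB_1+\beta B_2$ with
\be\label{Bs}
B_0=\frac{\omega^2}{\ell_1^2\ell_2^2},\qquad
B_1=\frac{2\omega\,\ep\cdot\ell_1}{\ell_1^2\ell_2^2}-\frac{a}{\ell_1^2},\qquad
B_2=\frac{4(\ep\cdot\ell_1)^2}{\ell_1^2\ell_2^2}-\frac{4a\,\ep\cdot\ell_1+2a^2K\cdot\ell_1}{\omega\,\ell_1^2}.
\ee
The pole at $\omega=0$ is simple, so its prescription affects only the constant in $W$.

The delta functions give a Jacobian $1/\sigma$. They fix the components of $\ell_1,\ell_2$ in the plane of $v_1,v_2$ to be $\omega w_1,\omega w_2$, where
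\be
w_1=\frac{\kappa_2}{\sigma^2}(\gamma v_1-v_2),\qquad w_2=\frac{\kappa_1}{\sigma^2}(\gamma v_2-v_1).
\ee
As usual for bremsstrahlung integrals, we introduce a Feynman parameter $y$. Write $\ell_1=L+yq+\omega w$, with $w=\yb w_1-yw_2$ and $L$ orthogonal to the plane. Then
\be
\yb\,\ell_1^2+y\,\ell_2^2=L^2+\omega^2\Delta^2,\qquad\Delta^2\equiv w^2=N/\sigma^2 .
\ee
The terms with the single denominator $\ell_1^2$ correspond to $y=0$. The endpoint values of $\Delta$ are $\Delta_0=\kappa_2/\sigma$ and $\Delta_1=\kappa_1/\sigma$.

We choose the origins of proper time so that $b=b_1-b_2$ is orthogonal to the plane. The phase in \eqref{five} becomes $e^{-i\omega K\cdot(b_2+yb)}e^{-iL\cdot b}$, and its first factor is a bounded shift of $u$. All the integrals needed for $\p_uW$ follow, by differentiation and integration by parts, from the Green's function of the Laplacian in $d-1$ dimensions,
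\be\label{basic}
\int\frac{d\omega\,d^{d-2}L}{(2\pi)^{d-1}}\frac{e^{-i\omega u-iL\cdot b}}{L^2+\omega^2\Delta^2}
=\frac{c\,\Delta^n}{(u^2+\Delta^2b^2)^{(n+1)/2}},\qquad
c=\frac{\Gamma(\frac{n+1}2)}{4\pi^{(n+3)/2}}.
\ee
The right-hand side is homogeneous in $(u,b)$ and smooth at $b=0$ when $u\neq0$. Since $B$ has degree $-2$ in $(\omega,L)$, setting $b_1=b_2=0$ changes $W$ by a constant plus $O(|u|^{2-d})$. Terms odd in $L$ then drop out. In units of $c\,|u|^{3-d}$, the others transform as
\be\label{rules}
\frac1{L^2+\omega^2\Delta^2}\to\Delta^n,\quad
\frac{\omega^2}{(L^2+\omega^2\Delta^2)^2}\to-\frac n2\Delta^{n-2},\quad
\frac{L^iL^j}{(L^2+\omega^2\Delta^2)^2}\to\frac{\delta^{ij}}2\Delta^n .
\ee

Regard $\Delta$ as a homogeneous function of independent variables $y,\yb$, and let $\bar\p=\p/\p\yb$. In our gauge the component of $\ep$ in the plane is $-aw_1$. Because $\ep$ is null,
\be
\ep\cdot\ell_1=\ep_\perp\cdot L-\frac{a\omega}2\,\bar\p\Delta^2,\qquad
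\ep_\perp^2=-\frac{a^2}2\,\bar\p^2\Delta^2 .
\ee
We also have $K\cdot w_1=\Delta_0^2-\gamma\kappa_1\kappa_2/\sigma^2$. Applying \eqref{rules} to \eqref{Bs} gives
\begin{align}
B_0&\to-\frac n2\int_0^1dy\,\Delta^{n-2},\qquad
B_1\to a\int_0^1dy\,\bar\p\Delta^n-a\Delta_0^n,\nn\\
B_2&\to-\frac{2a^2}{n+2}\int_0^1dy\,\bar\p^2\Delta^{n+2}+2a^2\Delta_0^{n+2}+\frac{2a^2\gamma\kappa_1\kappa_2}{\sigma^2}\Delta_0^n .
\end{align}
If $f(y,\yb)$ is homogeneous of degree $j$, Euler's identity reads $\bar\p f=jf-y\,df/dy$ on the line $y+\yb=1$. Therefore
\be
\int_0^1dy\,\bar\p f=(j+1)\int_0^1dy\,f-f\big|_{y=1}.
\ee
We use this once for $B_1$ and twice for $B_2$, with $\bar\p\Delta^2|_{y=1}=2\gamma\kappa_1\kappa_2/\sigma^2$, and obtain
\be
B_1\to\frac{aH_n}{\sigma^n},\qquad
B_2\to-\frac{2a^2}{\sigma^{n+2}}\Big[H_{n+2}-\gamma\kappa_1\kappa_2(\kappa_1^n+\kappa_2^n)\Big].
\ee
Hence, for either sign of $u$, the pair $(k,l)$ contributes to $W$ a constant plus $\mathcal A_{kl}|u|^{3-d}+O(|u|^{2-d})$, where
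\begin{multline}\label{A}
\mathcal A_{kl}=\frac{\Gamma(\frac{n+1}2)}{\pi^{(n+1)/2}}\frac{Gm_km_lP^2}{\sigma^{n+1}}
\bigg\{-2n\sigma^2\int_0^1dy\,N^{n/2-1}+\frac{4\gamma H_n}{\kappa_k\kappa_l}\\
-\frac{2\beta}{\sigma^2\kappa_k^2\kappa_l^2}\Big[H_{n+2}-\gamma\kappa_k\kappa_l(\kappa_k^n+\kappa_l^n)\Big]\bigg\}.
\end{multline}

\subsection{One particle and the radiation field}

This term is present only at late times. We work in the rest frame of the outgoing particle $k$, with $\kappa_k=1$ and $\ep^0=0$. Consider a plane wave $\bar h_{\mu\nu}=E_{\mu\nu}e^{i\ell\cdot x}$ with $\ell=\ell^0(1,\hat x')$, and let $\rho=1-\hat x\cdot\hat x'$. In any dimension the classical gravitational Compton amplitude is $16\pi Gm_k^2(\ep\cdot\ep')^2/\rho$ \cite{KDR,BCTW}. Equivalently, the wave induces the source
\be
\tau(q)=\pi m_k\,\delta(\omega-\ell^0)\,e^{-i(q-\ell)\cdot b_k}\,\frac{\ep^i\ep^jE^{\rm TT}_{ij}}{\rho},
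\ee
where TT refers to $\hat x'$. Superposing the plane waves in \eqref{rad}, we find
\be\label{compton}
\tau_{(k\psi)}(q)=\frac{4\pi iGm_k}{(2\pi)^{n+2}}\,|\omega|^n\int\frac{d\Omega'}{\rho}\,e^{-i\omega(K-K')\cdot b_k}\,\ep^i\ep^j\,\omega\,\tau^{\rm TT}_{0\,ij}(\omega K'),
\ee
with $K'=(1,\hat x')$. The forward singularity is integrable because $d>4$.

The integral in \eqref{compton} is the Fourier transform of a smooth function of $u$ with compact support. For even $n$ the prefactor is a polynomial in $\omega$, so this contribution to $W$ vanishes identically at large $u$. For any $n$ and $u\neq0$,
\be\label{FT}
\int\frac{d\omega}{2\pi}\,e^{-i\omega u}|\omega|^n=-\frac{n!\,\sin(\pi n/2)}{\pi|u|^{n+1}} .
\ee
The leading tail is set by the value of the integral at $\omega=0$, that is, by the soft factor \eqref{weinberg}:
\be\label{Wk}
W_{(k\psi)}=\frac{4Gm_k\,n!\,\sin(\pi d/2)}{(2\pi)^{n+2}\,u^{d-3}}\int\frac{d\Omega'}{\rho}\,\ep^i\ep^jS^{\rm TT}_{ij}(\hat x')+O(u^{2-d}).
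\ee

To evaluate the angular integral, let $z=\ep\cdot\hat x'$ and $\kappa_l'=-K'\cdot v_l$. In this frame $\ep\cdot v_l=P$. The projector $\Pi$ orthogonal to $\hat x'$ satisfies
\be
\ep\,\Pi\,v_l=P-\gamma z+z\kappa'_l,\qquad\ep\,\Pi\,\ep=-z^2,\qquad v_l\,\Pi\,v_l=2\gamma\kappa_l'-\kappa_l'^2-1 .
\ee
It follows that
\be\label{STT}
\ep^i\ep^jS^{\rm TT}_{ij}=\sum_l\frac{\eta_lm_l}{\kappa'_l}\Big[(\ep\,\Pi\,v_l)^2-\frac{(\ep\,\Pi\,\ep)(v_l\,\Pi\,v_l)}{d-2}\Big]
=\sum_l\eta_lm_l\frac{P^2-2\gamma Pz+\beta z^2}{\kappa'_l}.
\ee
The terms dropped in the last step are linear in $m_lv_l$ and cancel by momentum conservation.

We use stereographic coordinates $\hat x'=[(\xi^2-1)\hat x+2\xi]/(1+\xi^2)$, with $\xi\in\mathbb R^{n+2}$ orthogonal to $\hat x$. Then $d\Omega'=\rho^{n+2}d^{n+2}\xi$ and
\be
\rho=\frac2{1+\xi^2},\qquad z=\rho\,\ep\cdot\xi,\qquad\kappa_l'=\frac{\rho\,\kappa_l}2\big[(\xi-X)^2+\kappa_l^{-2}\big].
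\ee
Here $\kappa_lX$ is the part of $\vec v_l$ orthogonal to $\hat x$, so that $\ep\cdot X=P/\kappa_l$ and $X^2=2\gamma/\kappa_l-1-\kappa_l^{-2}$. The two denominators combine into
\be
\yb\,(1+\xi^2)+y\big[(\xi-X)^2+\kappa_l^{-2}\big]=(\xi-yX)^2+N/\kappa_l^2,
\ee
with the same $N$ as in \eqref{notation}. Since $\ep$ is null, $(\ep\cdot\xi)^j$ may be replaced by $(y\,\ep\cdot X)^j$. For $j=0,1,2$ this gives
\begin{align}
\int\frac{d\Omega'\,z^j}{\rho\,\kappa_l'}
&=\frac{2^{n+1+j}}{\kappa_l}\int\frac{d^{n+2}\xi\ (\ep\cdot\xi)^j}{(1+\xi^2)^{n+j}\,[(\xi-X)^2+\kappa_l^{-2}]}\nn\\
&=2^{n+1+j}\pi^{n/2+1}\frac{\Gamma(\frac n2+j)}{\Gamma(n+j)}\,P^j\kappa_l^{n-1}\int_0^1dy\,\frac{\yb^{\,n-1}\zeta^j}{N^{n/2}} .
\end{align}
We insert this into \eqref{STT} and \eqref{Wk}. By \eqref{radon}, the coefficient of $u^{3-d}$ is homogeneous of degree $n$ in $K$, which restores $\kappa_k$. That coefficient is $\sin(\pi d/2)\sum_l\eta_l\mathcal D_{kl}$, with
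\be\label{D}
\mathcal D_{kl}=\frac{4\Gamma(\frac n2+1)}{\pi^{n/2+1}}\,Gm_km_lP^2(\kappa_k\kappa_l)^{n-1}\int_0^1dy\,\frac{\yb^{\,n-1}}{N^{n/2}}\Big[1-2\gamma\zeta+\frac{n+2}{n+1}\,\beta\zeta^2\Big].
\ee

\subsection{Two radiation fields}

The source quadratic in $\psi$ is a sum of products $f_1f_2$ with constant coefficients. Each $f_i$ is a component of $\psi$ or of its derivatives, with two derivatives in total. Each is therefore a free field of the form
\be
f_i(x)=\int\frac{d^d\ell}{(2\pi)^d}\,2\pi i\,{\rm sgn}(\ell^0)\,\delta(\ell^2)\,F_i(\ell)\,e^{i\ell\cdot x}.
\ee
On the null plane $K\cdot x=-u$, a mode is labelled by $K\cdot\ell$ and by its momentum transverse to $\hat x$. Integration over the plane makes these labels opposite for the two factors. The mass-shell condition then makes the entire momenta opposite, so the $u$-dependent phases cancel:
\be
\int d^dx\,\delta(u+K\cdot x)\,f_1f_2=\int\frac{d^d\ell}{(2\pi)^{d-1}}\,\delta(\ell^2)\,\frac{F_1(\ell)F_2(-\ell)}{2|K\cdot\ell|}.
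\ee
The two derivatives compensate the two soft poles, so $F_1F_2$ is bounded and rapidly decreasing. The angular integral $\int d\Omega'/\rho$ converges for $d>4$. This contribution is thus finite and independent of $u$. It belongs to the nonlinear memory \cite{Chr} and produces no tail in any $d>4$.

\subsection{The logarithmic soft theorem}

We have now accounted for every term of order $G$. For all $d\geq5$, through first order in $G$,
\be\label{tail}
W(u,\hat x)=W(\pm\infty,\hat x)+\frac{A_\pm}{|u|^{d-3}}+O(|u|^{2-d}),\qquad u\to\pm\infty,
\ee
where
\be\label{main}
\boxed{\;A_-=\sum_{\substack{k<l\\ \rm in}}\mathcal A_{kl},\qquad
A_+=\sum_{\substack{k<l\\ \rm out}}\mathcal A_{kl}+\sin\frac{\pi d}2\sum_{k\ \rm out}\ \sum_{{\rm all}\ l}\eta_l\,\mathcal D_{kl}\;}
\ee
and $\mathcal A_{kl}$, $\mathcal D_{kl}$ are given in \eqref{A} and \eqref{D}. Each term is gauge invariant and depends only on the hard momenta.

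The non-analytic part of $\int_1^\infty du\,e^{i\omega u}u^{-n-1}$ is $-(i\omega)^n\ln(\omega+i0)/n!$. In frequency space, \eqref{tail} therefore becomes
\begin{multline}\label{soft}
\tau(q)=\sum_{j=-1}^{d-4}S_j\,\omega^j-\frac{(i\omega)^{d-4}}{(d-4)!}\Big[A_+\ln(\omega+i0)+(-1)^dA_-\ln(\omega-i0)\Big]\\
+O(\omega^{d-3}\ln\omega).
\end{multline}
The logarithm is universal, although the higher $S_j$ that precede it depend on the details of the collision.

In even dimensions the sine vanishes, so the late-time tail does not involve the incoming particles. The linear waveform vanishes for $|u|>u_0$, and the leading signal at this order is, by \eqref{wave},
\be
\ep^A\ep^BC_{AB}\simeq\frac{8\pi G\,(\mp1)^{n/2}}{(2\pi)^{d/2-1}}\,\frac{(3n/2)!}{n!}\,\frac{A_\pm}{|u|^{(3d-10)/2}},\qquad u\to\pm\infty .
\ee
The exponent is the one found for photons in \cite{Sahoo}, where mixed incoming--outgoing terms also occur only for odd $d$.

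For even $j$ we can expand $N^{j/2}=\sum_ic_i\,(y\kappa_k)^{j-i}(\yb\kappa_l)^i$, with $c_0=c_j=1$ and $c_1=c_{j-1}=j\gamma$. The beta integral gives
\be
H_j=\sum_{i=1}^{j-1}c_i\binom ji^{-1}\kappa_k^{j-i}\kappa_l^i .
\ee
For even $d\geq6$, the factors of $\kappa_k\kappa_l$ in the denominators of \eqref{A} therefore cancel, and $\mathcal A_{kl}$ is $P^2$ times a polynomial of degree $d-6$ in $K$. As $P$ is a dipole, the tails contain only multipoles of order $2$ to $d-4$. In six and eight dimensions,
\begin{align}
\mathcal A_{kl}^{(6)}&=-\frac{Gm_km_lP^2}{12\pi\sigma^5}\,(8\gamma^4-22\gamma^2+23),\\
\mathcal A_{kl}^{(8)}&=-\frac{Gm_km_lP^2}{20\pi^2\sigma^7}\Big[(4\gamma^4-18\gamma^2+39)(\kappa_k^2+\kappa_l^2)+\gamma(12\gamma^4-44\gamma^2+57)\kappa_k\kappa_l\Big].
\end{align}
In odd dimensions the $y$ integrals involve a single square root of a quadratic and are elementary.

We give two checks. First, the formulas can be continued to $n\to0$. There $H_0=-1$ and $H_2=\gamma\kappa_k\kappa_l$, while the zero of the sine is cancelled by the pole $1/n$ of the integral in \eqref{D}.\footnote{For slow particles this integral is $\int_0^1dy\,\yb^{\,n-1}(1-y\yb)^2=\frac1n-\frac{11}{12}+O(n)$. One recognizes the constant of the four-dimensional mass-quadrupole tail \cite{Blanchet}.} Using momentum conservation, we find
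\be
\mathcal A_{kl}\to-Gm_km_l\,\frac{\gamma(2\gamma^2-3)}{\sigma^3}\frac{P^2}{\kappa_k\kappa_l},\qquad
\sin\frac{\pi d}2\sum_{k\ \rm out}\sum_l\eta_l\mathcal D_{kl}\to2GS\sum_{k\ \rm out}m_k\kappa_k .
\ee
These are the trajectory term and the drag term of the four-dimensional theorem \cite{SS,SSS}.

Second, take two slow particles with reduced mass $\mu$, separation $\vec R$ and asymptotic relative velocity $\vec V$. The Newtonian potential $-8\pi Gm_1m_2\beta c/R^{d-3}$ gives
\be
\vec R(t)\simeq\vec Vt-\frac{8\pi Gm_1m_2\beta c}{\mu\,(d-4)}\,\frac{\vec V\,t^{4-d}}{V^{d-1}} .
\ee
The quadrupole formula $W=\frac\mu2\p_u^2(\ep\cdot\vec R)^2$ then predicts the tail coefficient
\be
-8\pi Gm_1m_2\,\beta c\,(d-5)\,\frac{(\ep\cdot\vec V)^2}{V^{d-1}} .
\ee
In the same limit $N\to1$ and $H_j\to j-1$, so the braces in \eqref{A} reduce to $-2\beta(d-5)/\sigma^2$. The two results agree in every dimension.

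\subsection{Three radiation fields}

At order $G^2$, the late-time expansion of section 2.2 contains a term cubic in $\psi$ and independent of the outgoing masses. We now compute it for $d\geq7$.

Its on-shell source is the four-graviton tree amplitude $M$, integrated against three copies of \eqref{rad} with weight $1/3!$. Take $\omega>0$. Exactly one of the three momenta must have negative frequency. Any other assignment forces all of them to be collinear with $q$, and has vanishing phase space for $d>4$. Call the negative-frequency momentum $\ell_3=-\ell$. The source of the canonically normalized graviton is $\sqrt{8\pi G}\,\tau$, so
\be\label{three}
\tau_{(\psi^3)}(q)=4\pi iG\int d\Phi_\ell\,d\Phi_{\ell_1}d\Phi_{\ell_2}\,(2\pi)^d\delta^d(\ell_1+\ell_2-\ell-q)\,M,
\ee
where $d\Phi_\ell=d^{d-1}\ell/[(2\pi)^{d-1}2\ell^0]$. The polarization tensors $\ep_i\ep_i$ of legs $i=1,2,3$ are to be replaced by the TT parts of $\tau_0(\ell_i)$, and leg $4$ has $\ell_4=-q$.

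Let $s_{ij}=-(\ell_i+\ell_j)^2$ and $\ep_{ij}=\ep_i\cdot\ep_j$. The amplitude is $M=8\pi G\,T^2/(s_{12}s_{13}s_{14})$, where $T$ is four times the standard kinematic factor \cite{GSW,Sannan}. In the gauge $\ep_i\cdot\ell_4=0$, $\ep_4\cdot\ell_3=0$, it reads
\begin{multline}
T=-s_{12}s_{14}\,\ep_{13}\ep_{24}-s_{12}s_{13}\,\ep_{23}\ep_{14}-s_{13}s_{14}\,\ep_{12}\ep_{34}\\
+2s_{12}\,(\ep_4\cdot\ell_1)\big(\ep_{13}\,\ep_2\cdot\ell_3-\ep_{23}\,\ep_1\cdot\ell_3+\ep_{12}\,\ep_3\cdot\ell_1\big).
\end{multline}
Write $\ell=\nu K'$, $\ell_1=y\ell+\yb q+p$ and $\ell_2=\yb\ell+yq-p$, with $p$ orthogonal to $K$ and $K'$. Then
\be
s_{12}=s\equiv2\omega\nu\rho,\qquad s_{14}=-ys,\qquad s_{13}=-\yb s,\qquad p^2=y\yb s .
\ee
In this gauge $\ep_4$ is the vector
\be
\tilde\ep=\ep-\frac{\ep\cdot K'}{K\cdot K'}\,K,
\ee
and $\ep_i=e_i-K\,(e_i\cdot\ell_i)/(K\cdot\ell_i)$ for $i\leq3$, with $e_i$ orthogonal to $K$ and $K'$. Substituting, we obtain
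\be\label{M}
M=\frac{8\pi Gs}{y\yb}\Big[\big(\tilde\ep-2(\tilde\ep\cdot\hat p)\hat p\big)\cdot\big(\yb\,\ep_{23}\,e_1+y\,\ep_{13}\,e_2-y\yb\,\ep_{12}\,e_3\big)\Big]^2 .
\ee
With $(\nu_1,\nu_2,\nu_3)=(y\nu,\yb\nu,-\nu)$, the measure in \eqref{three} is
\be\label{measure}
\frac{\pi^{n/2+1}}{4(2\pi)^{2n+5}\,\Gamma(\frac n2+1)}\,\big(2\omega\rho\,|\nu_1\nu_2\nu_3|\big)^{n/2}\,d\Omega'\,d\nu_1d\nu_2
\ee
times the average over $\hat p$. So far everything is exact in $\omega$.

Now let $\omega\to0$, so that $\ell_i\to\nu_iK'$. The TT part of $\tau_0(\ell_i)$ is bounded by a constant times $1/|\ell_i^0|$, and $2\ell_i^0\geq-K\cdot\ell_i=\nu_i\rho$ for $i=1,2$. After dividing by $\omega^{n/2+1}$, the integrand is therefore bounded, uniformly in $\omega$, by a constant times
\be
(y\yb)^{n/2-2}\,\rho^{n/2-1}\,\nu^{3n/2}\,|\tau_0^{\rm TT}(\ell)|\;dy\,d\nu\,d\Omega' .
\ee
This is integrable for $n>2$, so the limit can be taken under the integral. Averaging over $\hat p$ turns the tensor square of $\tilde\ep-2(\tilde\ep\cdot\hat p)\hat p$ into $\tilde\ep\,\tilde\ep$ times $1-\frac4{d-2}+\frac8{d(d-2)}=\frac nd$. Thus
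\be
M\to-16\pi G\,\frac nd\,\omega\rho\,\nu_1\nu_2\nu_3\,U^2,\qquad
U=\frac{\ep_{23}\,\tilde\ep\cdot e_1}{\nu_1}+\frac{\ep_{13}\,\tilde\ep\cdot e_2}{\nu_2}+\frac{\ep_{12}\,\tilde\ep\cdot e_3}{\nu_3}.
\ee
We use \eqref{wave} to trade $\tau_0$ for the Fourier transform of the linear waveform. With $e_ie_i$ now standing for $C(\nu_i,\hat x')$,
\be\label{tau3}
\tau_{(\psi^3)}\simeq-\frac{n\,(i\omega)^{d/2-1}}{128\pi^2G\,d\,\Gamma(\frac d2-1)}\int d\Omega'\rho^{d/2-1}\int_0^\infty\!\!\int_0^\infty d\nu_1d\nu_2\;\nu_1\nu_2\nu_3\,U^2 .
\ee

To return to retarded time we use, for $u>0$,
\be
\int_0^\infty\frac{d\omega}{2\pi}\,e^{-i\omega u}(i\omega)^\alpha=-\frac{i\,\Gamma(\alpha+1)}{2\pi u^{\alpha+1}} .
\ee
By reality of $\tau^{\mu\nu}(x)$, negative $\omega$ supplies the same integrand $i\nu_1\nu_2\nu_3U^2$ on the region $\nu_1,\nu_2<0$. This integrand is symmetric in the three legs, so the two regions give one third of its integral over the whole plane $\nu_1+\nu_2+\nu_3=0$. Expanding $U^2$ into three squares and three cross terms, we have
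\be
\frac13\int_{\mathbb R^2}d\nu_1d\nu_2\;i\nu_1\nu_2\nu_3\,U^2=-(2\pi)^2\,\tilde\ep^A\tilde\ep^B\,\mathcal O_{AB},
\ee
where, with a dot denoting $\p_u$,
\be
\mathcal O_{AB}(\hat x')=\int_{-\infty}^\infty du\,\Big[(\p_u^{-1}C_{AB})\,\dot C^{CD}\dot C_{CD}+2\,C_{AC}\,\dot C^{CD}\,C_{DB}\Big].
\ee
Up to a constant, the result is\footnote{The uniform bound above establishes \eqref{cubic} as a scaling limit: $\lambda^{d/2}W_{(\psi^3)}(\lambda u)$ tends to the right-hand side as $\lambda\to\infty$, as a distribution on $u>0$. If $S=0$, then $\tau_0^{\rm TT}$ is bounded and the same proof applies in $d=5,6$.}
\be\label{cubic}
\boxed{\;W_{(\psi^3)}\simeq-\frac{(d-2)(d-4)}{128\pi G\,d}\,\frac1{u^{d/2}}\int d\Omega'\,(1-\hat x\cdot\hat x')^{d/2-1}\,\tilde\ep^A\tilde\ep^B\,\mathcal O_{AB}(\hat x')\;}
\ee
as $u\to+\infty$, in even and odd dimensions alike. It is of order $G^2$ because $C$ is proportional to $G$.

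The coefficient does not vanish identically. For $C_{AB}=\dot F(u)\,Y_{AB}(\hat x')$, the second term of $\mathcal O_{AB}$ is a total derivative, and $\mathcal O_{AB}=Y_{AB}Y^{CD}Y_{CD}\int du\,F\ddot F^2$. The angular integral is nonzero for a suitable $Y$ concentrated near one direction, and hence for some finite sum of tensor harmonics. Multipole sources in the collision region radiate such a waveform, with $F=\p_u^\alpha g$, $\alpha$ large enough and $g$ an arbitrary test function. The cubic form $\int du\,F\ddot F^2$ has the symmetric Fourier kernel $\frac13(\nu_1^2\nu_2^2+\nu_2^2\nu_3^2+\nu_3^2\nu_1^2)$, which is nonzero almost everywhere. It therefore cannot vanish for all $g$.

For $d\geq7$, \eqref{cubic} decays more slowly than \eqref{tail}. The other trilinear terms of the late-time expansion contain at least one outgoing mass and at most two factors of $\psi$, so they cannot cancel it identically in the outgoing data. Moreover, \eqref{cubic} is odd under $C\to-C$, while the energy flux is even. It cannot be obtained by adding the emitted gravitons to the list of outgoing particles, as one does in four dimensions \cite{SSS}.

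\section{Discussions}

The identification of the soft factor with the radiation field remains useful beyond the linear theory, because the radiation field and the outgoing particles are the data for the late-time problem. This gave the complete classical logarithmic soft graviton theorem at first order in $G$ in all $d>4$. It also explains why the parity of $d$ matters. The phase space for rescattering the soft radiation supplies the factor $|\omega|^{d-4}$ in \eqref{compton}, which is analytic for even $d$. The drag survives in $d=4$ only because the forward Compton integral diverges there.

We have not controlled all orders in $G$. At early times there is no radiation field, and dimensional analysis suggests that higher orders are suppressed by powers of $Gm/|u|^{d-3}$. We therefore expect $A_-$ to be exact. At late times, power counting suggests that \eqref{cubic} is the leading tail of $W$ in the full theory for $d\geq7$. A proof would require bounds on the higher terms that we have not computed, in particular those mixing the masses with $\psi$. Six dimensions is the marginal case, since $u^{-d/2}$ and $u^{3-d}$ coincide there.

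Finally, the four-dimensional logarithmic theorem has a quantum version \cite{SS}, as does the higher-dimensional photon theorem \cite{Sahoo}. It would be interesting to find the quantum counterpart of \eqref{main}, and to learn whether the null integral $\mathcal O_{AB}$ is the flux of an asymptotic charge.

\end{document}
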